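# There are no tight relative 2e-designs on two shells of the hypercube for e ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $e\ge3$, a tight relative $2e$-design on at most two shells of the binary Hamming scheme is a union of complete shells. The main step concerns Hahn polynomials: an asymmetric Hahn polynomial of degree $3$ or at least $5$, attached to two shells, always has a non-integer zero.

## 1. Introduction

Identify $\{0,1\}^n$ with the subsets of an $n$-set, and let $X_k$ be the shell of $k$-subsets. Let $Y\subset\{0,1\}^n$ carry a positive weight $w$. Put $Y_k=Y\cap X_k$ and $W_k=w(Y_k)$. Following Delsarte [7], $(Y,w)$ is a *relative $t$-design* in $H(n,2)$ if
$$\sum_{y\in Y}w(y)f(y)=\sum_k W_k\,\mathbb E_{X_k}f$$
for all polynomials $f$ of degree at most $t$. For $t=2e$, the size $|Y|$ is at least the dimension of the space of polynomial functions of degree at most $e$ on the union of the shells meeting $Y$. The design is *tight* if equality holds. For two shells $e\le\ell<m\le n-e$, this means $|Y|=\binom ne+\binom n{e-1}$ [12].

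**Previous results.** On one shell these objects are the classical tight designs. Their classification for $e\ge2$, begun in the 1970s (see [1,10]), was completed by Xiang [13,14], using prime-gap estimates and computation.

On two shells much less was known. Bannai, Bannai and Bannai [2] treated $e=1$, where examples abound, and called for a theory for larger $e$. Bannai, Bannai and Zhu [4] examined $e=2$ for $n\le50$. The strongest general result is due to Bannai, Bannai, Tanaka and Zhu [3]. They showed that a certain Hahn polynomial must have only integer zeros. They deduced that, for fixed $\delta<1/2$, fixed sufficiently large $e$ and fixed $C$, there are only finitely many examples with $\ell<Cn^\delta$. To our knowledge, unrestricted finiteness was not known for any $e\ge3$.

We settle the problem for every $e\ge3$.

**Theorem 1.** *Let $e\ge3$ and $e\le\ell<m\le n-e$. There is no tight relative $2e$-design on $X_\ell\cup X_m$.*

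**Corollary 2.** *For $e\ge3$, every tight relative $2e$-design on at most two shells of $H(n,2)$ is a union of complete shells.*

Both hypotheses are necessary. The Witt design gives tight relative $4$-designs on two shells of $H(22,2)$ [4]. The $2047$ nonzero words of the dual Golay code form a tight relative $6$-design on three shells of $H(23,2)$. We do not classify the case $e=2$.

The main step is a statement about polynomials alone.

**Theorem 3.** *Let $e=3$ or $e\ge5$, let $e\le\ell,m\le n-e$, and suppose $\ell,m\ne n/2$. Then the orthogonal polynomial of degree $e$ for the weight $\binom\ell x\binom{n-\ell}{m-x}$ has a non-integer zero.*

The exception $n/2$ is needed: $(n,\ell,m,e)=(24,8,12,3)$ gives the zeros $2,4,6$.

The idea of exploiting the slight asymmetry of the zeros goes back to Bannai [1] and, for perfect codes, to Best [6] and Hong [8]. We replace asymptotics by maximum principles for a discrete form of Stieltjes' equilibrium equations. Lemma 11 is modelled on concavity maximum principles for elliptic equations.

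The only classification result we use is the nonexistence of nontrivial tight $8$-designs [13], and only for $e=4$. In particular, we obtain a computer-free proof of the one-shell theorem [14] for $e=3$ and all $e\ge5$.

## 2. The polynomials of a tight design

Write $(a)_i$ and $x^{\underline i}$ for rising and falling factorials, and put
$$H_e(a,b;c)(x)=\sum_{i=0}^e(-1)^i\binom ei\frac{(a)_i(b)_i}{(c)_i}\,x^{\underline{e-i}}.$$
The monic polynomial of Theorem 3 is the Hahn polynomial $H=H_e(a,b;c)$ [9, §9.5], where
$$a=\ell-e+1,\qquad b=m-e+1,\qquad c=n-2e+2.$$
Throughout, we write
$$h=\frac{e-1}2,\quad P=\frac{ab}c,\quad S=\frac{(c-2a)(c-2b)}c,\quad \rho=\frac S{c+2},\quad \kappa=\frac{ab(c-a)(c-b)}{c^2(c+1)},$$
$$R=\frac{(a+1)(b+1)(c-a+1)(c-b+1)}{(c+1)(c+2)^2(c+3)}\in\Big(0,\frac1{15}\Big].$$

Any monic polynomial of degree $e$ equals $M(d/dx)\,x^{\underline e}$ for a series $M(t)=\exp\sum_j k_jt^j/j!$. We call $k_1,\dots,k_e$ its *cumulants*. For $H$, the series $M$ is the moment generating function of the hypergeometric law, with $(n,\ell,m)$ replaced by $(-c,-a,-b)$. Hence
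$$(k_1,\dots,k_5)=(-P,\,-\kappa,\,-\kappa\rho,\,\kappa\varphi,\,-\kappa\rho\psi),$$
$$\varphi=\frac{1-3\rho^2}2-6R,\qquad \psi=3\rho^2-2+24R+\frac{12cR}{c+4}.$$
The zeros of $H$ have mean $\bar x=P+h$. With $z=x-\bar x$ and $v=\kappa+(e+1)/12$,
$$H=z^e-\tbinom e2vz^{e-2}-\tbinom e3\kappa\rho z^{e-3}+\tbinom e4\Big(3v^2+\kappa\varphi+\tfrac{e+1}{120}\Big)z^{e-4}+\tbinom e5\kappa\rho(10v-\psi)z^{e-5}+\cdots\tag{1}$$
So the centred power sums of the zeros satisfy
$$p_2=e(e-1)\kappa+\frac{e(e^2-1)}{12},\qquad p_3=\frac{e(e-1)(e-2)}2\kappa\rho.\tag{2}$$

Part (a) below is from [3]. We include a proof because we also need part (b) in this explicit form.

**Proposition 4.** *Let $(Y,w)$ be a tight relative $2e$-design on shells $e\le\ell<m\le n-e$. Define $\theta_\ell,\theta_m>0$ by $\theta_\ell+\theta_m=1$ and $\theta_k\propto W_k\,k^{\underline e}(n-k)^{\underline e}$.*

(a) *Each $Y_k$ is a $(2e-1)$-design with constant weight, and $H$ has $e$ distinct integer zeros.*

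(b) *We have $|Y_\ell|=(1-\theta_\ell)\binom n{e-1}+\theta_\ell\binom ne$, and*
$$F=H_e(a,a;c)+\frac{e\xi a}{c}\,H_{e-1}(a+1,a;c+1),\qquad \xi=\frac{c-a}{(c-1)\theta_\ell},$$
*has $e$ distinct integer zeros. The same holds with $(m,b)$ in place of $(\ell,a)$.*

*Proof.* Testing against $(|x|-m)f$ shows that $Y_\ell$ is a weighted $(2e-1)$-design. The same holds for $Y_m$.

We use the standard harmonic decomposition of the shells [5]. Let $\mathcal H$ be the irreducible $S_n$-module generated by $\prod_{i\le e}(x_{2i-1}-x_{2i})$. The mean square of this generator on $X_k$ is proportional to $k^{\underline e}(n-k)^{\underline e}$. For the inner product $W_\ell\mathbb E_{X_\ell}+W_m\mathbb E_{X_m}$, the functions of degree at most $e$ on $X_\ell\cup X_m$ form the orthogonal sum
$$\mathrm{Pol}_{e-1}(X_\ell)\oplus\mathrm{Pol}_{e-1}(X_m)\oplus\mathcal H.$$
By tightness, restriction to $Y$ is an isometry onto $L^2(Y,w)$. So the reproducing kernel of this space equals $\delta_{xy}/w(y)$ on $Y\times Y$.

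On $X_\ell\times X_m$ only $\mathcal H$ contributes, and the kernel is a nonzero multiple of $H(|x\cap y|)$. Fix $y\in Y_m$. The numbers $|x\cap y|$ with $x\in Y_\ell$ are therefore zeros of $H$. If they took fewer than $e$ values $t_i$, then $\prod_i(|x\cap y|-t_i)^2$ would have degree at most $2e-2$ and would vanish on $Y_\ell$ but not on $X_\ell$. This contradicts the design property.

On $X_\ell\times X_\ell$ the kernel is $W_\ell^{-1}(\mathcal K+\theta_\ell\mathcal Q)$, where $\mathcal K$ and $\mathcal Q$ are the kernels of $\mathrm{Pol}_{e-1}(X_\ell)$ and $\mathcal H|_{X_\ell}$ for $\mathbb E_{X_\ell}$. Their diagonal values are $\binom n{e-1}$ and $\binom ne-\binom n{e-1}=\binom n{e-1}(c-1)/e$. This gives the constancy of $w$ and the formula for $|Y_\ell|$.

As a function of $t=|x\cap y|$, the kernel $\mathcal Q$ is proportional to $H_e(a,a;c)$. The kernel $\mathcal K$ is orthogonal to $(\ell-t)q(t)$ whenever $\deg q\le e-2$, so it is proportional to $H_{e-1}(a+1,a;c+1)$. By the Chu–Vandermonde identity, the values of these two polynomials at $t=\ell$ have ratio $a(c-a)/c$. Hence $\mathcal K+\theta_\ell\mathcal Q$ is proportional to $F$.

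Finally, $|Y_\ell|>\binom n{e-1}$, so $Y_\ell$ has at least $e$ intersection numbers by the Ray-Chaudhuri–Wilson bound [11]. They are all zeros of $F$. ∎

## 3. Gaps between integer zeros

Replacing $\ell$ by $n-\ell$, or $m$ by $n-m$, reflects the zeros of $H$ and preserves their integrality. **In Sections 3–5 we assume that $e\ge3$, that $e\le\ell\le m\le n/2$, and that $H$ has integer zeros $0<x_1<\dots<x_e<\ell$.**

Put $\mu=\ell m/n$ and $K=\kappa(c+1)$. The definitions give
$$0\le S\le c-2,\quad c-S\ge4P\ge4\kappa,\quad c>16\kappa,\quad \bar x=\mu+hS/n.$$
The Hahn difference equation is
$$B(x)H(x+1)+D(x)H(x-1)=2E(x)H(x),\tag{3}$$
where
$$B=(\ell-x)(m-x),\qquad D=x(x+n-\ell-m),\qquad 2E=B+D-e(n+1-e).$$
We have $D-B=n(x-\mu)$. At $x=\bar x+z$,
$$D=K+\tfrac{c+S}2(h+z)+(h+z)^2,\qquad B=K+\tfrac{c-S}2(h-z)+(h-z)^2,$$
$$E=L_0+\tfrac S2z+z^2,\qquad L_0=K-\tfrac14(e+1)(c+e-1).$$

To the edge $\{x,x+1\}$ attach $\Pi(x)=E(x)E(x+1)$ and $Q(x)=B(x)D(x+1)-\Pi(x)$. Put $\nu=e+\frac12$ and $\Lambda=c\nu+e^2-1$. If the edge has midpoint $\bar x+z$, expansion gives
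$$Q=\Lambda\Big(K-\frac{c-2}8\Big)-\frac{S^2(e^2-1)}{16}+\frac{cS(e+1)}4z-\frac{c(c-2)}4z^2.\tag{4}$$

The *gaps* are the differences $x_{k+1}-x_k$. Let $g$ be the smallest gap, and put $\Gamma=\cot^2(\pi/g)$.

**Lemma 5.**

(a) *We have $g\ge2$, and $E(x)\ge0$ at every integer $x\in[0,\ell]$ with $H(x)\ne0$. The midpoint of a gap of length $2$ is a root of $E$, so there are at most two such gaps.*

(b) *A gap of length $G$ contains an edge with $Q>0$ and $\Pi\le Q\cot^2(\pi/G)$.*

(c) *Of three consecutive gaps, the middle one is strictly shorter than at least one of the others.*

*Proof.* Two consecutive integer zeros would, by (3), force $H$ to vanish on $\{0,\dots,\ell\}$. The rest of (a) follows from (3), because $H$ changes sign only at integers. Part (b) follows for $G=2$.

Let $G\ge3$. Then $E>0$ at the $G-1$ interior vertices of the gap. Give the path on these vertices the edge weights $\sqrt{1+Q/\Pi}$. Symmetrizing (3) and applying the Perron–Frobenius theorem shows that its spectral radius is $2$. The unweighted path has spectral radius $2\cos(\pi/G)$. This proves (b).

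Suppose (c) fails. By (a), the middle gap has length at least $3$. By (b) and the concavity of $Q$, we have $Q>0$ throughout it. Let $q>0$ be the minimum of $Q/\Pi$ on its interior edges, and put $\Delta=Q-q\Pi$.

At any edge in $[0,\ell]$ with $\Delta\le0$ we have $\Pi>0$, so $E(x),E(x+1)>0$ by (a). The second difference of $\Pi$ there is
$$2E'(x+\tfrac12)^2+2E(x)+2E(x+1)>0.$$
So $\Delta$ has negative second difference wherever $\Delta\le0$. Since $\Delta$ vanishes at an edge of the middle gap, it is negative throughout one of the two neighbouring gaps. That gap has length at least $3$. Its path is no longer than the middle path and has smaller weights, so its spectral radius is less than $2$. This is a contradiction. ∎

Let $r=\lceil e/2\rceil$. Pair $x_k$ with $x_{e+1-k}$, and write the pairs, from the centre outwards, as
$$s_i\pm u_i\qquad(0\le i<r).$$
For odd $e$ we have $u_0=0$.

**Lemma 6.** *We have $p_2\le e(e-1)\kappa/(1-g^{-2})$ and*
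$$\kappa\ge\frac{(g^2-1)(e+1)}{12}+\frac{g(e+1)(e-3)}{32}.\tag{5}$$
*For even $e\ge8$,*
$$\kappa\ge\frac{(g^2-1)(e+1)}{12}+\frac{ge(e-2)}{32}+\frac78.\tag{6}$$

*Proof.* The first claim follows from (2) and $p_2\ge g^2e(e^2-1)/12$.

By Lemma 5(c), each gap length occurs at most twice. So $2u_i\ge(2i+1)g+i^2$ for even $e$, and $2u_i\ge2ig+i(i-1)$ for odd $e$. Insert these bounds in $p_2\ge2\sum u_i^2$, and use
$$\sum_{i<r}(2i+1)i^2=\frac{r(r-1)(3r^2-r-1)}6,\qquad 2\sum_{i\le h}i^2(i-1)=\frac{h(h^2-1)(3h+2)}6.$$
For (6), also use $\frac12\sum_{i<r}i^4\ge\frac78e(e-1)$. ∎

**Lemma 7.** *If $g\ge3$, then $\kappa\le\nu(\Gamma+1)+1/(4\nu)$. If moreover $S=0$, then $\kappa\le\nu\Gamma+(9e+8)/16$.*

*Proof.* Take the edge given by Lemma 5(b) for a smallest gap. Let its midpoint be $\bar x+z$, and put $L=L_0+Sz/2$. The values of $E$ at its ends are at least $L\mp S/4$. Since $\Gamma\ge\frac13$,
$$L\le\sqrt{\Gamma\,(Q+3S^2/16)}.$$
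Put
$$\omega=\frac S{\sqrt{c(c-2)}},\qquad y=\frac{\sqrt{c(c-2)}}2\Big(z-\frac{S(e+1)}{2(c-2)}\Big).$$
Then $L=L_1+\omega y$, where $L_1=L_0+c\omega^2(e+1)/4$. Completing the square in (4) and using $S^2\le c(c-2)$ gives
$$Q+\tfrac3{16}S^2+y^2\le\Lambda K+\tfrac14\big(c^2+c(e-1)+e^2-1\big)\le\Lambda K^*,\qquad K^*=K+\tfrac c{4\nu}+\tfrac14.$$
By Cauchy–Schwarz,
$$2L_1\le2\sqrt{(\Gamma+\omega^2)\Lambda K^*}\le(\Gamma+\omega^2)\Lambda+K^*.$$
Rearranging gives
$$K\le c\nu(\Gamma+1)+\frac c{4\nu}+\Big[(\Gamma+\tfrac32)e^2-\tfrac12(1-\omega^2)ce\Big].$$
We have $(1-\omega^2)c\ge c-S\ge4\kappa$, so the bracket is negative if $\kappa\ge\nu(\Gamma+1)$. This proves the first claim.

If $S=0$, then $Q\le\Lambda K$, so $2L_0\le\Gamma\Lambda+K$. Thus $\kappa c\le(c+e)\big(\nu\Gamma+\frac{e+1}2\big)$. Finally, $\kappa c/(c+e)\ge\kappa-e/16$. ∎

**Lemma 8.** *Suppose $g\ge3$, and either $e\ge8$ is even, or $S=0$ and $e\ge7$. Then $g>e$.*

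*Proof.* The function $\sin^{-2}t-t^{-2}$ increases on $(0,\pi)$, so $\Gamma\le(g^2-9)/\pi^2+\frac13$. Insert this in the relevant bound of Lemma 7, and subtract the result from the right side of (6) or (5), respectively. The difference is a concave quadratic in $g$. It suffices to show that it is positive at $g=3$ and at $g=e$.

In the first case these two values are at least
$$\tfrac3{32}e^2-\tfrac{41}{48}e+\tfrac78-\tfrac1{34}\qquad\text{and}\qquad0.013e^3-0.03e^2-0.51e.$$
In the second case they are at least
$$\tfrac3{32}e^2-\tfrac5{12}e-\tfrac9{32}\qquad\text{and}\qquad0.013e^3-0.03e^2-0.17e-0.3.$$
All four are positive in the stated ranges. ∎

## 4. Monotonicity, and Theorem 3 for odd e

**In Sections 4 and 5 we also assume $S>0$**, and we derive a contradiction. Put
$$V=\log(D/B),\qquad f(t)=\log\frac{t+1}{t-1}\quad(|t|>1).$$
Evaluating (3) at a zero gives the equilibrium equations
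$$V(x_l)=\sum_{k\ne l}f(x_l-x_k).\tag{7}$$

**Lemma 9.** *Let $s^*=\bar x+h\rho$. Then $\mu\le s_i\le s^*<\ell/2$ for all $i$. For $0<s\le s^*$ we have $V''(s)<0$, and*
$$\Phi(s,u)=V(s+u)+V(s-u)$$
*is strictly decreasing in $u\in[0,s)$.*

*Proof.* The zeros of $H$ are the eigenvalues of its Jacobi matrix. The diagonal entries of this matrix are
$$\mu+\frac{cS\,j(n+1-j)}{n(n-2j)(n-2j+2)}\qquad(0\le j<e),$$
and they increase from $\mu$ to $s^*$. The off-diagonal part has spectrum symmetric about $0$. So Weyl's inequalities give $\mu\le s_i\le s^*$.

Since $g\ge2$, we have $\ell\ge2e$. Hence $\ell/2-\bar x=a(c-2b)/(2c)>h\rho$. Lemma 5(a) gives $s^*\ge(x_1+x_e)/2\ge3h$.

Let $\alpha_1=s\le\alpha_2$ be the two linear factors of $D(s)$, and let $\beta_1,\beta_2$ be those of $B(s)$. For $s\le s^*$, the smallest of the four is $\alpha_1$. At $s=s^*$,
$$\prod(\alpha_j-2h)-\prod(\beta_j-2h)=-e(e-1)\rho<0.$$
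The function $t\mapsto(\exp t+2h)^{-2}$ is decreasing, and it is convex where $\exp t\ge h$. Weak majorization therefore gives $\sum\alpha_j^{-2}>\sum\beta_j^{-2}$, that is, $V''(s^*)<0$. Since $V'''>0$, the same inequality holds for all $s\le s^*$.

Now apply weak majorization with the increasing convex function $t\mapsto t/(1-u^2t)$. It gives
$$\sum(\alpha_j^2-u^2)^{-1}>\sum(\beta_j^2-u^2)^{-1},$$
which is the last claim. ∎

**Lemma 10.** $s_0<s_1<\dots<s_{r-1}$.

*Proof.* Adding the equations (7) for the two members of a pair gives
$$\Phi(s_i,u_i)=\sum_{k\ne i}\Psi(s_k-s_i;u_i,u_k),\qquad \Psi(\sigma;u,u')=\sum_\pm\int_{-\sigma}^{\sigma}\frac{2\,dt}{(|u\pm u'|+t)^2-1},\tag{8}$$
where the term $k=0$ is halved if $e$ is odd. The function $\Psi$ is odd and increasing in $\sigma$. For $\sigma\ge0$ it decreases as $u\ge0$ moves away from $u'$ on either side. For $u<u'$, this follows from the convexity of the integrand.

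Suppose the lemma fails. Choose $j<i$ so that $s_j-s_i\ge0$ is maximal. Then $s_k\le s_j$ for $k\le i$, and $s_k\ge s_i$ for $k\ge j$. We compare the $k$-th terms of (8) at $i$ and at $j$.

- If $j\le k\le i$, the term at $i$ is nonnegative and the term at $j$ is nonpositive.
- If $k>i$, then $s_k-s_i\ge\max(0,s_k-s_j)$, and $u_i$ is closer to $u_k$ than $u_j$ is.
- If $k<j$, then $s_j-s_k\ge\max(0,s_i-s_k)$, and $u_j$ is closer to $u_k$ than $u_i$ is.

In every case the term at $i$ is at least the term at $j$. So $\Phi(s_i,u_i)\ge\Phi(s_j,u_j)$. But $V$ is increasing, so Lemma 9 gives
$$\Phi(s_i,u_i)\le\Phi(s_j,u_i)<\Phi(s_j,u_j),$$
a contradiction. ∎

Put
$$\sigma_i=s_i-s_0,\qquad \bar\sigma=\bar x-s_0=\frac2e\sum_i\sigma_i,\qquad d_i=2(s_i-s_{i-1}).$$
Then $d_i=g_i^+-g_i^-$, where $g_i^+$ and $g_i^-$ are the right and left gaps between the pairs $i-1$ and $i$. The $d_i$ are positive integers, so $\sigma_i\ge i/2$. We shall use the following inequality, which is proved by induction:
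$$\sum_{i=1}^N\sqrt i\ge\tfrac23N\sqrt{N+1}.\tag{9}$$

**Proof of Theorem 3 for odd $e=2h+1$.** Let $q(x)=H(x)/(x-s_0)$ and $\Omega=q(s_0+2)/q(s_0-1)$. Factoring $q$ gives
$$\Omega=\prod_{i=1}^h\Big(1+\frac{3(2\sigma_i-1)}{(u_i-\sigma_i-1)(u_i+\sigma_i+1)}\Big)\ge1+3\sum_{i=1}^h\frac{i-1}{u_i^2}\ge1+\frac{(h-1)^2}{e\kappa}.$$
The last step uses Cauchy–Schwarz, (9), and $\sum u_i^2\le p_2/2\le\frac23e(e-1)\kappa$.

On the other hand, put $y=n(s_0-\mu)=hS-n\bar\sigma\ge0$ and $T=2h(n-e)>y$. Equation (3) at $s_0$ and at $s_0+1$ gives
$$\Omega=\frac{D(s_0)E(s_0+1)}{B(s_0)B(s_0+1)}=\Big(1+\frac y{B(s_0)}\Big)\Big(1-\frac{T-y}{2B(s_0+1)}\Big)\le1+\frac{3y-T}{2B(s_0)}.$$
Since $\bar\sigma\ge h(h+1)/(2e)$, we have
$$3y-T<c(h-3\bar\sigma)\le ch(h-1)/(2e).$$
Also $B(s_0)\ge B(\bar x)>\kappa c$. Hence $\Omega<1+h(h-1)/(4e\kappa)$. This contradicts the lower bound for every integer $h\ge1$. ∎

## 5. Theorem 3 for even e = 2r ≥ 6

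Let $g_0=2u_0$ be the central gap. Lemmas 5(c) and 10 give $g_0<g_1^+<g_2^+<\cdots$.

By Lemma 9,
$$\Phi(s_0,u_0)\le2V(s_0)\le2V'(\mu)(s_0-\mu).$$
Here $V'(\mu)=n^3/(\ell m(n-\ell)(n-m))\le1/\kappa$. By convexity, $\Psi(\sigma_i;u_0,u_i)\ge8\sigma_i/(u_i^2-\sigma_i^2)$. So (8) and Cauchy–Schwarz give
$$h>\frac{hS}n\ge\bar\sigma+\frac{4\kappa\,(\sum_{i\ge1}\sqrt{\sigma_i})^2}{\sum_{i\ge1}(u_i^2-\sigma_i^2)}\ge\bar\sigma+\frac{8(1-g^{-2})}{e(e-1)}\Big(\sum_{i\ge1}\sqrt{\sigma_i}\Big)^2.\tag{10}$$

### 5.1. Degrees e ≥ 8

Put $t=(r-1)/(2r-1)\ge\frac37$. From (9), (10) and $\sigma_i\ge i/2$ we obtain
$$S/n\ge\tfrac12t+\tfrac{16}9(1-g^{-2})t^2.\tag{11}$$
So $S/n>0.45$. Also $c>16\kappa\ge4(e+1)$, which gives $c/n>\frac23$. Hence
$$(1-2\ell/n)(1-2m/n)=Sc/n^2>\tfrac14,$$
and therefore $\ell+m<n/2$. It follows that $E$ is strictly increasing on $[0,\infty)$. As $E(0)\ge0$, Lemma 5(a) gives $g\ge3$.

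Lemma 8 now gives $g\ge e+1\ge9$. Inserting this in (11), (6) and Lemma 7 yields
$$S/c>0.53,\qquad1.3\,e(e-1)\le\kappa\le g^3/\pi^2.$$
Since $S/c=(1-2a/c)(1-2b/c)$, we have $a/c,b/c<0.235$ and $(1-a/c)(1-b/c)>\sqrt{0.53}$. Consequently,
$$\kappa\le P\le1.38\kappa,\qquad h\le0.05\kappa,\qquad \ell-\bar x\ge3.25P,\qquad x_e-\bar x\le h+\sqrt{p_2/2}\le0.68P.$$
Using $V''(x)\le-x^{-2}+2(\ell-x)^{-2}$, we conclude that
$$V''<0\ \text{ on }(0,x_e],\qquad V''\le-36g^{-6}\ \text{ on }(0,\bar x].\tag{12}$$

**Lemma 11.** *There is an index $i_0\in\{0,\dots,r-1\}$ such that $d_1<\dots<d_{i_0}$ and $2\sigma_i>2\sigma_{i_0}+4(i-i_0)$ for all $i>i_0$.*

*Proof.* Put $y_k=-x_{e+1-k}$, and consider the lower convex hull of the points $M_k=(y_k,x_k)$. By Lemma 10, the two central points span an edge of slope $1$. We claim that an edge $M_jM_i$ to its right, of slope $\lambda\le1+4/g$, has $i=j+1$.

Suppose not. Let $\eta_k\ge0$ be the height of $M_k$ above the line $M_jM_i$. Choose $l$ strictly between $j$ and $i$ with $\eta_l$ maximal, and write $y_l=\omega y_j+(1-\omega)y_i$. Put
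$$N(y,x)=\lambda V(x)+V(-y),\qquad J=N(M_l)-\omega N(M_j)-(1-\omega)N(M_i).$$
The function $N$ increases in $x$. Along the edge, its second derivative in $y$ is $\lambda^3V''(x)+V''(-y)\le-36g^{-6}$, by (12). Therefore
$$J\ge18g^{-6}(y_l-y_j)(y_i-y_l)\ge18g^{-4}.$$

On the other hand, (7) gives
$$N(M_p)=\sum_{k\ne p}\big(\epsilon(y_p-y_k)+\lambda T_{pk}\big),$$
where $\epsilon(y)=\lambda f(\lambda y)-f(y)$ and
$$T_{pk}=f\big(\lambda(y_p-y_k)+\eta_p-\eta_k\big)-f\big(\lambda(y_p-y_k)\big).$$
Set $T_{pp}=0$. We show that $T_{lk}\le\omega T_{jk}+(1-\omega)T_{ik}$ for every $k$. For $j\le k\le i$, the left side is nonpositive and the right side is nonnegative. For the other $k$, the function
$$y\mapsto\int_0^{\eta_k}\frac{2\,d\tau}{(\lambda(y-y_k)-\tau)^2-1}$$
is convex on $[y_j,y_i]$. It equals $T_{jk}$ and $T_{ik}$ at the endpoints, and it is at least $T_{lk}$ at $y_l$.

The function $\epsilon$ is odd and is negative for $y>1$. The power series of $f$ gives $|\epsilon(y)|\le1.36(\lambda-1)|y|^{-3}$ for $|y|\ge9$. The terms with $k<p$ and with $k>p$ have opposite signs, so
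$$\Big|\sum_{k\ne p}\epsilon(y_p-y_k)\Big|\le1.36\,\zeta(3)(\lambda-1)g^{-3}<7g^{-4}.$$
Thus $J<14g^{-4}$. This contradiction proves the claim.

Let $i_0$ be the number of edges with slope in $(1,1+4/g]$. By the claim, their slopes are $g_i^+/g_i^-$ for $1\le i\le i_0$, and these increase strictly. Since the $g_i^+$ also increase, so do the $d_i=g_i^+(1-g_i^-/g_i^+)$. All later edges have slope greater than $1+4/g$, and consecutive $y_k$ differ by at least $g$. This gives the second assertion. ∎

In particular, $2\sigma_i\ge\sum_{j\le i}\min(j,4)$.

For $r\ge5$, this implies $\sum\sigma_i\ge\sum_{i<r} i$ and $\sum\sqrt{\sigma_i}\ge0.95\sum_{i<r}\sqrt i$. Since $t\ge\frac49$, (9) and (10) give
$$1>t+\tfrac{80}{81}\cdot0.95^2\cdot\tfrac{32}9t^2>1.07,$$
a contradiction.

For $r=4$, the assumption $\sigma_3\ge4$ would make the right side of (10) greater than $3.6>h$. So $d_1+d_2+d_3\le7$, and Lemma 11 leaves only $d=(1,2,3)$ and $d=(1,2,4)$.

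### 5.2. The remaining patterns for e = 6 and e = 8

Put $t_i=\sigma_i-\bar\sigma$. For $e=6$, (5) gives $\kappa\ge3$, and (2) gives
$$\sum_{i\ge1}(u_i^2-\sigma_i^2)=15\kappa+\tfrac{35}4-u_0^2-\sum\sigma_i^2-\sum t_i^2.$$
Suppose that $\sigma_2\ge3$, or that $\sigma_1\ge1$ and $\sigma_2\ge2$. Then this sum is at most $15\kappa+\frac34\le15.25\kappa$, and (10) gives $h>2.52$, which is false. So for $e=6$,
$$d\in\{(1,1),(2,1),(1,2),(1,3),(1,4)\}.$$

If $d_1=1$, then $g_1^-\ge g_0$. By Lemma 5(c), the gaps are then nondecreasing outwards on both sides, so $u_i\le\frac{2i+1}{2r-1}u_{r-1}$. By (2), the inequality $\rho<1$ is equivalent to
$$\sum_i(3t_i-r+1)u_i^2<(r-1)\Big(\sum t_i^2-\frac{e(e^2-1)}{24}\Big)-\sum t_i^3.\tag{13}$$
Consider the following four patterns.

| $d$ | $(t_i)$ | $\sum(3t_i-r+1)(2i+1)^2$ |
|---|---|---|
| $(1,3)$ | $(-5,-2,7)/6$ | $6$ |
| $(1,4)$ | $(-2,-1,3)/2$ | $26$ |
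| $(1,2,3)$ | $(-5,-3,1,7)/4$ | $0$ |
| $(1,2,4)$ | $(-11,-7,1,17)/8$ | $42$ |

In each row the right side of (13) is negative. On the left side only the last coefficient is positive, so the last column shows that the left side is nonnegative. This excludes all four patterns and finishes the case $e=8$.

Three patterns remain for $e=6$. Write
$$H=\prod_{i=0}^2(z^2-T_iz-\pi_i),\qquad T_i=2t_i,\quad \pi_i=u_i^2-t_i^2.$$
The inequalities $2\le g_0<g_1^+<g_2^+$, $g_1^-\ge2$ and $15v\ge\sum u_i^2$ give $0<\pi_0<\pi_1<\pi_2$ and the following bounds.

| $d$ | $(T_i)$ | bounds |
|---|---|---|
| $(1,1)$ | $(-1,0,1)$ | $\pi_1\ge9\pi_0+5.5,\quad v>4$ |
| $(2,1)$ | $(-5,1,4)/3$ | $\pi_1\ge9\pi_0+5.5,\quad v>5.9$ |
| $(1,2)$ | $(-4,-1,5)/3$ | $\pi_1\ge9\pi_0+7$ |

Compare coefficients with (1). With each sum having three terms, and $\{i,j,k\}=\{0,1,2\}$, we obtain
$$15v=\sum\pi_i+\tfrac12\sum T_i^2,\qquad20\kappa\rho=\sum T_i\pi_i+T_0T_1T_2,$$
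$$45v^2+15\kappa\varphi+\tfrac78=\sum\pi_i\pi_j-\sum\pi_kT_iT_j,\tag{14}$$
$$6\kappa\rho(10v-\psi)=-\sum T_k\pi_i\pi_j.\tag{15}$$
Since $\varphi\ge-1.4$ and $\kappa=v-\frac7{12}$, equation (14) implies
$$45v^2-21v+12\le(\pi_0+\pi_1)(15v-\pi_0-\pi_1)+\pi_0\pi_1-T_0T_1\pi_2.\tag{16}$$

*The patterns $(1,1)$ and $(2,1)$.* Equation (15) can be rewritten as
$$20\kappa\rho\,(3v-0.3\psi-\pi_1)=T_1\big[(\pi_2-\pi_1)(\pi_1-\pi_0)-T_0T_2\pi_1\big].$$
The right side is nonnegative and $\psi\ge-2$. So $\pi_1\le3v+0.6$, and hence $\pi_0\le v/3-0.54$. Now (16) gives $5v^2-21v+12\le-15T_0T_1v$. This forces $v<3.6$ and $v<5.5$, respectively, contrary to the table.

*The pattern $(1,2)$.* Subtracting $25$ times (14) from $15$ times (15) gives
$$0=\pi_2(11\pi_0-\pi_1)-6\pi_1^2+35\pi_0\pi_1-9\pi_0^2+\tfrac19(310\pi_1-65\pi_0-290\pi_2-245)+Z,$$
where $Z=\kappa(140\rho-90\rho\psi-375\varphi)-\frac{175}8$. From $R\le\frac1{15}$ and $0<\rho<1$ we get
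$$Z\le\kappa(-270\rho^3+562.5\rho^2+176\rho-37.5)\le435\kappa<29\sum\pi_i-186.$$
Substituting this bound and $\pi_0\le(\pi_1-7)/9$ gives
$$(2\pi_1-106)\pi_2\ge19\pi_1^2-348\pi_1+2069>0.$$
Hence $\pi_1>53$ and $\pi_2>9\pi_1$. It follows that $v>35$, $\pi_1<1.5v$ and $\pi_0<v/6$. The right side of (16) is then less than $26v^2$, a contradiction.

This completes the proof of Theorem 3. ∎

By Proposition 4, Theorem 1 is now proved unless one shell is $X_{n/2}$ or $e=4$.

## 6. Designs meeting the middle shell

Suppose that one shell of a tight design with $e\ge3$ is $X_{n/2}$. Call its parameter $b$, so that $c=2b$ and $S=0$. The polynomial $F$ of this shell has integer zeros, and so it has integer coefficients in the falling factorial basis. Up to sign, these coefficients are
$$\binom ei\frac{(b)_i(b)_{i-1}(b+i-1-i\xi)}{(2b)_i}\qquad(i\ge1).$$
The case $i=1$ shows that $j=e\xi$ is an integer. The cases $i=2$ and $i=3$ give the integers
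$$\frac{(e-1)b(b+1)\big(e(b+1)-2j\big)}{4(2b+1)},\qquad\frac{(e-1)(e-2)b(b+1)(b+2)\big(e(b+2)-3j\big)}{24(2b+1)}.$$
Hence $2b+1$ divides both $(e-1)(e-4j)$ and $3(e-1)(e-2)(e-2j)$. For the second claim, note that $3\mid2b+1$ implies $3\mid b+2$. Eliminating $j$ gives
$$c+1\ \big|\ 3e(e-1)(e-2),\qquad c+1\text{ odd}.\tag{17}$$

We now apply Section 3 to $H$, recalling that $c>16\kappa$.

For $e=3,4$, (17) gives $c\le8$, while (5) gives $\kappa\ge1$. This is a contradiction.

Let $e\ge5$. If $g=2$, then $E$ has a real root, so $L_0\le0$. Since $c>4(e+1)$, this gives $\kappa\le\frac{e+1}4+\frac{e-2}{16}$, which contradicts (5). So $g\ge3$.

For $e=5,6$, (17) gives $c\le44$, while (5) gives $\kappa\ge4$. This is again a contradiction.

For $e\ge7$, Lemma 8 gives $g>e$. Then (5) gives $c>16\kappa>\frac32e(e-1)(e-2)$, contradicting (17). ∎

## 7. The case e = 4

Consider a monic quartic with integer zeros $x_1<\dots<x_4$. Write its cumulants as $k_2=-\kappa$, $k_3=-\kappa\rho$, $k_4=\kappa\varphi$. Put $\chi=\varphi-\frac12(1-3\rho^2)$, $\rho_*=\sqrt{3/8}$, and
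$$\alpha=x_4+x_3-x_2-x_1,\quad\beta=x_4-x_3+x_2-x_1,\quad\gamma=x_4-x_3-x_2+x_1.$$
These three integers have equal parity, and $\alpha>\beta>|\gamma|$. Expansion (1) depends only on the cumulants, and it gives
$$\alpha^2+\beta^2+\gamma^2=48\kappa+20,\qquad\alpha\beta\gamma=32\kappa\rho.\tag{18}$$

**Lemma 12.** *Suppose $\kappa>0$, $0<\rho\le1.02$ and $\chi\le0.05$. Then $\gamma=1$ and $\rho>\rho_*$. If also $\chi\ge-\frac14$, then*
$$\beta>100,\qquad|\alpha^2-(2+\sqrt3)\beta^2|<10,\qquad\kappa>1000,\qquad\rho-\rho_*<0.3/\kappa.$$

*Proof.* The numbers $\alpha^2/4,\beta^2/4,\gamma^2/4$ are the roots of the resolvent cubic
$$Z(Z-1)(Z-4)-12\kappa Z^2+(24\kappa^2+20\kappa-4\kappa\varphi)Z-16\kappa^2\rho^2.$$
This cubic is negative at $0$ and positive at $1$. Since $\rho>0$, it follows that $\gamma=1$. Substituting $Z=\frac14$ gives
$$16\rho^2=6+\frac{17/4-\varphi}\kappa+\frac{45}{64\kappa^2}.\tag{19}$$
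Hence $\rho>\rho_*$, and therefore $\varphi<0$.

Now let $\chi\ge-\frac14$, so that $\varphi>-1.311$. Put $N=\alpha^2+\beta^2$. By (18), equation (19) becomes
$$\big(\alpha^2-(2+\sqrt3)\beta^2\big)\big(\alpha^2-(2-\sqrt3)\beta^2\big)=4N+15+8\varphi(N-19).\tag{20}$$
The right side lies between $-6.5N$ and $4N+15$. If $\beta=3$, this forces $\alpha=5$ and $\rho=\frac32$, which is excluded. So $\beta\ge5$.

Let $\delta$ be the first factor in (20). The second factor is at least $0.366N$, so $\delta>-18$. Then $\alpha^2>3\beta^2$, so the second factor exceeds $0.68N$. Hence $|\delta|<10$.

The only odd solutions of $|\delta|<10$ with $5\le\beta<100$ are
$$(\alpha,\beta)=(25,13),\ (29,15),\ (141,73).$$
To check this, write $\alpha=2\beta-k$. Then $k\in\{1,3,5,7\}$ and $|\beta-14.674k|<42/\beta$, which leaves only $\beta=11,13,15,17,73$ to test.

For each of the three solutions, (18) gives $\rho^2<0.4$ and (20) gives $\varphi<-0.39$. This contradicts $\chi\ge-\frac14$. So $\beta\ge101$ and $\alpha\ge195$. The last two claims follow from (18) and (19). ∎

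**Proof of Theorem 1 for $e=4$.** By Section 6, neither shell is $X_{n/2}$. Put
$$\mathcal L_k(f)=\sum_{y\in Y_k}w(y)f(y)-W_k\mathbb E_{X_k}f.$$
Each $\mathcal L_k$ vanishes in degree at most $7$, and their sum vanishes in degree at most $8$. Complementing all the blocks of one shell preserves these properties, because $f(\mathbf 1-x)-f(x)$ has degree at most $7$ when $\deg f\le8$. It also preserves the numbers $\theta_k$ and the conclusions of Proposition 4.

We may therefore assume $a,b<c/2$, where $a=b$ is now allowed. Let $a$ belong to a shell with $\theta\ge\frac12$. We no longer assume $a\le b$. Let $F$ and $\xi$ belong to this shell. We will show that $F=H$.

*Step 1: Lemma 12 applies to $H$.* Here $\chi=-6R<0$, so $\rho>\rho_*$. Thus $(c-2a)/(c+2)$ and $(c-2b)/(c+2)$ both exceed $\rho_*$. Since $c>16\kappa\ge20$, this gives $a/c,b/c<0.194$ and $6R<0.15$. So the whole lemma applies. In particular $\kappa>1000$, and hence $a>5000$ and $0<\xi<2$.

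*Step 2: Lemma 12 applies to $F$.* Let the subscript $0$ refer to $H_4(a,a;c)$, and let a prime refer to $H_3(a+1,a;c+1)$. As in Step 1, $\frac38<\rho_0<1$ and $-0.15<\chi_0<0$. Put
$$\tau=\frac{\xi a}c<0.39,\qquad\varepsilon=\frac{a(c-a)}{c(c+1)}<0.16.$$
Direct calculation gives
$$P'-P_0=\varepsilon,\quad\kappa_0=(c+1)\varepsilon^2,\quad\kappa'-\kappa_0=\varepsilon\,\frac{c-(3c+2)\varepsilon}{c+2},\quad0<\rho_0-\rho'<\frac2{c+3}.$$
So the first three cumulants of these two polynomials differ by at most $\varepsilon$.

By Proposition 4, the series of $F$ is $M_F=M_0\cdot(1+\tau U)$, where $U=(\exp t-1)M'/M_0$. Up to degree $4$, the series $U$ is majorized coefficientwise by
$$(\exp t-1)\exp\big(0.16(\exp t-1)\big),$$
and hence by $t+1.32\,t^2/2+2.04\,t^3/6+3.72\,t^4/24$. Expanding $\log(1+\tau U)$ gives
$$|\kappa_F-\kappa_0|\le2\tau,\qquad|\kappa_F\rho_F-\kappa_0\rho_0|\le4\tau,\qquad|\kappa_F\varphi_F-\kappa_0\varphi_0|\le12\tau.$$
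Since $\kappa_0>0.64a^2/c$, we have $0<\tau/\kappa_F<0.00063$. Therefore $|\rho_F-\rho_0|\le6\tau/\kappa_F<0.004$ and $|\chi_F-\chi_0|<0.03$. So the whole of Lemma 12 applies to $F$.

*Step 3: $F$ is a translate of $H$.* We now have $\kappa_F>1000$, so $|\rho_0-\rho_*|<0.003$. Together with $|\rho-\rho_*|<0.0003$, this gives $0.107<a/c,\,b/c<0.11$. Hence $\tau<0.22$ and $\kappa,\kappa_F>0.009c$.

Put $j=b-a$. Then
$$\frac{1.55|j|}c\le\frac{2|j|(c-2a)}{c(c+2)}=|\rho_0-\rho|\le\frac{6\tau+0.3}{0.009c},$$
so $|j|\le116$. Also
$$\kappa-\kappa_0=j\cdot\frac{\varepsilon(c-a-b)}c,\qquad0.074<\frac{\varepsilon(c-a-b)}c<0.078.\tag{21}$$
It follows that $|\kappa-\kappa_F|<10$ and $|\kappa\rho-\kappa_F\rho_F|<6.5$.

By (18), $(\alpha+\beta)^2=48\kappa+19+64\kappa\rho$. The values of this square for $H$ and for $F$ therefore differ by less than $900$. Both are squares of even integers that are at least $296$, so they are equal. For both polynomials, $\alpha$ is within $0.03$ of $\beta\sqrt{2+\sqrt3}$. Hence $H$ and $F$ have the same triple $(\alpha,\beta,\gamma)$, and their zero sets differ by an integer translation.

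*Step 4: the design extends to a tight $8$-design.* Now $\kappa=\kappa_F$, so (21) gives $|j|\le5$. The translation is the difference of the means of the zeros, namely $(j+\xi)a/c$. Its absolute value is less than $0.77$, so it is zero. Since $0<\xi<2$, we get $\xi=1$ and $b=a-1$.

Thus the block sizes are $k=a+3$ and $k-1$, and $\theta_k:\theta_{k-1}=(c-a):(a-1)$. Proposition 4 then gives
$$W_k:W_{k-1}=|Y_k|:|Y_{k-1}|=(n+1-k):k.$$
In particular, $w$ is constant.

Adjoin a new point $\infty$ to every block of size $k-1$. Write a polynomial of degree at most $8$ on the $n+1$ points as $f_0+x_\infty f_1$, with $\deg f_1\le7$. In view of the ratio above, its error against the uniform measure on $k$-sets is
$$\mathcal L_k(f_0)+\mathcal L_{k-1}(f_0+f_1)=0.$$
We have obtained an $8$-design on $n+1$ points with $\binom{n+1}4$ blocks of size $k$, where $5000<k<n/2$. This is a nontrivial tight $8$-design, and Xiang [13] proved that none exists. Theorem 1 follows. ∎

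## 8. Proof of Corollary 2

Suppose first that $Y\subset X_k$. If $\min(k,n-k)\le e$, then every function on $X_k$ has degree at most $e$, so $Y=X_k$. Otherwise, deleting a coordinate gives a tight relative $2e$-design on the shells $k-1$ and $k$ of $H(n-1,2)$, contrary to Theorem 1.

Now suppose that $Y$ meets two shells. By Theorem 1, one of them, say $X_k$, has $\min(k,n-k)<e$. Every function on $X_k$ then has degree at most $e-1$. Since $Y_k$ is a weighted $(2e-1)$-design, $Y_k=X_k$ with constant weight. Moreover, every function supported on $X_k$ has degree at most $e$ on the union of the two shells. So the rest of $Y$ is a tight design on one shell, and the first case applies. ∎
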